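\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[british]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{remarks}[remark]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Var}{\mathbb{V}\mathrm{ar}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{Perimeter fluctuations for planar random walks\\ with drift, by subadditivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a planar random walk with square-integrable increments and non-zero drift.
Wade and Xu proved that the centred perimeter of the convex hull of its first $n$ steps
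is within $o(\sqrt n)$, in $L^2$, of a sum of i.i.d.\ random variables, and deduced
variance asymptotics and a central limit theorem. We give a short, elementary proof under
the same hypotheses. The perimeter minus twice the displacement along the drift is
non-negative, is subadditive, and has mean $O(\log n)$; these properties force
its second moment to be $o(n)$.
\end{abstract}

\section{Introduction and main results}
\label{sec:intro}

A leaking barrel drifts on a choppy sea, leaving a spot of oil at every wave. How much
longer than the trip down the current and back is the shortest boom that surrounds the spill?

Write $S_n := Z_1 + \cdots + Z_n$, $n \geq 0$, for a random walk with i.i.d.\ increments
in $\R^2$, and $L_n$ for the perimeter of the convex hull of $S_0, \ldots, S_n$.
As usual, the perimeter of a line segment is twice its length. Our standing assumption is that
\begin{equation}
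\label{ass}
\Exp [ \| Z_1 \|^2 ] < \infty, \quad \text{and} \quad \Exp [ Z_1 ] = \mu \bu
\ \text{ with } \mu > 0 \text{ and } \| \bu \| = 1 .
\end{equation}
Set $v := \Exp [ \| Z_1 - \mu \bu \|^2 ]$ and $\sigma^2 := 4 \Var [ Z_1 \cdot \bu ]$.

The mean of $L_n$ has been known since 1961, when Spitzer and Widom \cite{sw}
(see also Baxter \cite{baxter}) found the formula
\begin{equation}
\label{sw}
\Exp [ L_n ] = 2 \sum_{k=1}^n \frac{\Exp \| S_k \|}{k} .
\end{equation}
Snyder and Steele \cite{ss} proved that $\Var [ L_n ] = O(n)$ and asked whether this is the
true order. The answer came with the following two theorems of Wade and Xu
\cite[Theorems 1.1 and 1.2]{wx}.

\begin{theorem}
\label{thm:var}
If \eqref{ass} holds, then $n^{-1} \Var [ L_n ] \to \sigma^2$ as $n \to \infty$.
\end{theorem}

\begin{theorem}
\label{thm:clt}
If \eqref{ass} holds and $\sigma^2 > 0$, then each of
\[ \frac{L_n - \Exp [ L_n ]}{\sqrt{\Var [ L_n ]}} \quad \text{and} \quad
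\frac{L_n - \Exp [ L_n ]}{\sqrt{\sigma^2 n}} \]
converges in distribution to the standard normal law.
\end{theorem}

Both rest on an $L^2$ approximation, which is the result that we set out to reprove.
Define the \emph{excess}
\[ R_n := L_n - 2 S_n \cdot \bu . \]

\begin{theorem}
\label{thm:approx}
If \eqref{ass} holds, then $n^{-1} \Exp [ R_n^2 ] \to 0$ as $n \to \infty$. In particular,
\begin{equation}
\label{centred}
n^{-1/2} \bigg( L_n - \Exp [ L_n ] - 2 \sum_{i=1}^n ( Z_i - \mu \bu ) \cdot \bu \bigg)
\to 0 \ \text{ in } L^2 .
\end{equation}
\end{theorem}

Statement \eqref{centred} is Theorem 1.3 of \cite{wx}. It is proved there by resampling
increments and estimating the resulting martingale differences, which requires control of the
times at which the projections of the walk attain their extrema. McRedmond and Wade
\cite[Theorem 1.7]{mw} deduced the uncentred statement from \eqref{centred}. More recently,
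Cygan, Kralj, Sandri\'c, \v{S}ebek, Wade and Wong \cite{cksww} found another route, which also
handles hulls of several walks. They prove an $L^2$ version of Wald's limit theorem for the
maximum of a one-dimensional walk, apply it to each projection according to the sign of its
drift, and pass to the limit in Cauchy's integral for the perimeter.

The proof below needs no asymptotic analysis of the projections. Its starting point is that
$R_n \geq 0$, so that \eqref{sw} computes the $L^1$ norm of the error exactly, and this norm is
$O(\log n)$. Both the inequality $L_n \geq 2 \| S_n \|$ and the logarithmic term in
$\Exp [ L_n ]$ appear in \cite{mw}; the latter (Theorem 1.8 there) is used to recentre
\eqref{centred} rather than to prove it. To pass from $L^1$ to $L^2$ we cut the walk in half and
use induction. Thus Theorem \ref{thm:approx} is obtained without martingales, maximal
inequalities, or any limit theorem for random walks.

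Section \ref{sec:cauchy} shows that the excess is non-negative and subadditive, and Section
\ref{sec:mean} bounds its mean. Section \ref{sec:second} contains the induction, and
Section \ref{sec:proofs} collects the conclusions. We include the few lines that prove
\eqref{sw}, so that Cauchy's formula is the only result quoted in the proof of
Theorem \ref{thm:approx}.

\section{Cauchy formula and subadditivity}
\label{sec:cauchy}

Put $\be_\theta := ( \cos \theta , \sin \theta )$,
$M_n (\theta) := \max_{0 \leq j \leq n} S_j \cdot \be_\theta \geq 0$, and $x^+ := \max \{ x , 0 \}$.
Cauchy's formula (see e.g.\ \cite[\S 2]{ss}) says that the perimeter of a compact convex set in
the plane is the integral of its support function. For the hull of the walk, and for the segment
from the origin to $\bx \in \R^2$, it reads
\begin{equation}
\label{cauchy}
L_n = \int_0^{2\pi} M_n (\theta) \ud \theta , \qquad
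2 \| \bx \| = \int_0^{2\pi} ( \bx \cdot \be_\theta )^+ \ud \theta .
\end{equation}

\begin{lemma}
\label{lem:sub}
Each $R_n$ is non-negative and square-integrable. Moreover, for $k , \ell \geq 1$,
\begin{equation}
\label{sub}
R_{k+\ell} \leq R_k + R'_\ell , \quad
\text{where $R'_\ell$ is a copy of $R_\ell$ independent of $R_k$.}
\end{equation}
\end{lemma}

\begin{proof}
Integrating $( S_n \cdot \be_\theta )^+ \leq M_n (\theta) \leq \sum_{i=1}^n ( Z_i \cdot \be_\theta )^+$
gives $2 \| S_n \| \leq L_n \leq 2 \sum_{i=1}^n \| Z_i \|$, and so
$0 \leq R_n \leq 4 \sum_{i=1}^n \| Z_i \|$.

Let primes refer to the walk with increments $Z_{k+1}, Z_{k+2}, \ldots$. Then
\[ M_{k+\ell} (\theta) = \max \{ M_k (\theta) , \, S_k \cdot \be_\theta + M'_\ell (\theta) \}
\leq M_k (\theta) + M'_\ell (\theta) . \]
Hence $L_{k+\ell} \leq L_k + L'_\ell$, and \eqref{sub} follows because $S_{k+\ell} = S_k + S'_\ell$.
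\end{proof}

\section{Control of the mean}
\label{sec:mean}

We first recall the classical derivation of \eqref{sw}, by way of an identity found in
Kac \cite{kac}. Fix $\theta$ and $k \geq 1$, and let $A := \{ S_k \cdot \be_\theta > 0 \}$.
Off $A$ we have $M_k (\theta) = M_{k-1} (\theta)$. On $A$ we have
$M_k (\theta) = Z_1 \cdot \be_\theta + M'_{k-1} (\theta)$, where the prime now refers to the
increments $Z_2 , \ldots , Z_k$. Since $A$ is invariant under permutations of $Z_1 , \ldots , Z_k$,
we have $\Exp [ M'_{k-1} (\theta) \ind_A ] = \Exp [ M_{k-1} (\theta) \ind_A ]$, and so
\[ \Exp [ M_k (\theta) ] - \Exp [ M_{k-1} (\theta) ] = \Exp [ ( Z_1 \cdot \be_\theta ) \ind_A ]
= k^{-1} \Exp [ ( S_k \cdot \be_\theta )^+ ] , \]
using the same invariance in the last step. Integrating over $\theta$ by \eqref{cauchy} and
summing over $k$ gives \eqref{sw}.

\begin{lemma}
\label{lem:mean}
For all $n \geq 1$, $\Exp [ R_n ] \leq ( v / \mu ) ( 1 + \log n )$.
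\end{lemma}

\begin{proof}
We have $\Exp \| S_k \| \leq ( \Exp [ \| S_k \|^2 ] )^{1/2} = ( k^2 \mu^2 + k v )^{1/2}
\leq k \mu + v / ( 2 \mu )$. So, by \eqref{sw},
\[ \Exp [ R_n ] = 2 \sum_{k=1}^n \frac{\Exp \| S_k \| - k \mu}{k}
\leq \frac{v}{\mu} \sum_{k=1}^n \frac{1}{k} \leq \frac{v}{\mu} ( 1 + \log n ) . \qedhere \]
\end{proof}

\section{Second moment lemma}
\label{sec:second}

The last ingredient involves no geometry. Squaring an inequality such as \eqref{sub} is a device
familiar from work of Kesten and Hammersley (see \cite{hammersley}), and the induction below is of
the kind used by de Bruijn and Erd\H{o}s \cite{be} for nearly subadditive sequences. Applied to
$x^2$, these ideas would give $\Exp [ R_n^2 ] = O(n)$. We apply them to a shifted square, which
obeys the same recursion but has initial values as small as we please.

\begin{lemma}
\label{lem:second}
Let $R_1 , R_2 , \ldots$ be any non-negative, square-integrable random variables that satisfy
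\eqref{sub} and $\Exp [ R_n ] = O ( n^{1/4} )$. Then $\Exp [ R_n^2 ] = o(n)$.
\end{lemma}

\begin{proof}
Choose $C$ so that $2 \Exp [ R_k ] \Exp [ R_\ell ] \leq C \sqrt{k+\ell}$ for all $k , \ell \geq 1$.
For $K > 0$, let $f (x) := ( ( x - K )^+ )^2$. This function is non-decreasing, $f(0) = 0$, and
$f'$ is $2$-Lipschitz, so
\[ f ( x + y ) - f (x) - f (y) = \int_0^y \big( f' ( x + t ) - f' (t) \big) \ud t \leq 2 x y ,
\qquad x , y \geq 0 . \]
Given $n \geq 2$, take $k = \lfloor n/2 \rfloor$ and $\ell = \lceil n/2 \rceil$ in \eqref{sub}.
By independence,
\[ \Exp [ f ( R_n ) ] \leq \Exp [ f ( R_k ) ] + \Exp [ f ( R_\ell ) ] + C \sqrt{n} . \]
Since $k , \ell \geq n/3$, we have $\sqrt{k} + \sqrt{\ell} \geq \frac{11}{10} \sqrt{n}$.
Therefore the numbers $b_n := \Exp [ f ( R_n ) ] + 10 C \sqrt{n}$ satisfy $b_n \leq b_k + b_\ell$.

Fix an integer $N \geq 1$. If $n \geq 2N$ then $N \leq k , \ell < n$, so induction gives
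$b_n / n \leq \max_{N \leq j < 2N} b_j / j$ for all $n \geq N$. As $x^2 \leq f (x) + 2 K x$ for
$x \geq 0$, and $\Exp [ R_n ] = o(n)$, it follows that
\[ \limsup_{n \to \infty} \frac{\Exp [ R_n^2 ]}{n} \leq \max_{N \leq j < 2N} \frac{b_j}{j}
\leq \max_{N \leq j < 2N} \Exp \big[ ( ( R_j - K )^+ )^2 \big] + \frac{10 C}{\sqrt{N}} . \]
The last maximum is over finitely many terms, each of which tends to $0$ as $K \to \infty$ because
$R_j \in L^2$. Letting $K \to \infty$ and then $N \to \infty$ finishes the proof.
\end{proof}

\section{Proofs of the theorems}
\label{sec:proofs}

Write $T_n := 2 \sum_{i=1}^n ( Z_i - \mu \bu ) \cdot \bu$. Its summands are i.i.d.\ with mean $0$
and variance $\sigma^2$, and
\begin{equation}
\label{split}
L_n - \Exp [ L_n ] - T_n = R_n - \Exp [ R_n ] .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
Lemmas \ref{lem:sub} and \ref{lem:mean} verify the hypotheses of Lemma \ref{lem:second}, so
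$\Var [ R_n ] \leq \Exp [ R_n^2 ] = o(n)$. By \eqref{split}, this also gives \eqref{centred}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:var}]
By \eqref{split} and the triangle inequality in $L^2$,
\[ \big| \sqrt{\Var [ L_n ]} - \sqrt{\sigma^2 n} \big| \leq \sqrt{\Var [ R_n ]} = o ( \sqrt{n} ) .
\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
The central limit theorem for i.i.d.\ sums gives a standard normal limit for
$T_n / \sqrt{\sigma^2 n}$. By Slutsky's theorem, \eqref{centred} lets us replace $T_n$ by
$L_n - \Exp [ L_n ]$, and then Theorem \ref{thm:var} lets us replace $\sigma^2 n$ by $\Var [ L_n ]$.
\end{proof}

\begin{remarks}
(i) With the normalization $\sqrt{\sigma^2 n}$, Theorem \ref{thm:clt} does not even need
Section \ref{sec:second}. Indeed, \eqref{split}, Lemma \ref{lem:mean} and $R_n \geq 0$ already give
\[ \Exp \big| L_n - \Exp [ L_n ] - T_n \big| \leq ( 2 v / \mu ) ( 1 + \log n ) . \]

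(ii) Let $\Delta_n := \max_{0 \leq j \leq n} \| S_j - j \mu \bu \|$. A reader willing to quote
the uniform integrability of $\Delta_n^2 / n$, a standard consequence of Doob's inequality and the
central limit theorem, may skip Section \ref{sec:second} altogether. Integrating
$M_n (\theta) \leq n \mu ( \bu \cdot \be_\theta )^+ + \Delta_n$ shows that
$0 \leq R_n \leq ( 2 \pi + 2 ) \Delta_n$. So $R_n^2 / n$ is uniformly integrable, and it tends to
$0$ in probability by Lemma \ref{lem:mean}.

(iii) The diameter $D_n$ of the hull satisfies $\| S_n \| \leq D_n \leq L_n / 2$, whence
$0 \leq D_n - S_n \cdot \bu \leq R_n / 2$. Thus we also recover the result
\cite[Theorem 1.9]{mw} that $n^{-1/2} ( D_n - S_n \cdot \bu ) \to 0$ in $L^2$.
\end{remarks}

\end{document}
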